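\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Directed Localization in the Time Domain:\\
the arrival times of pulses on Quantum Railroads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum railroad is a disordered waveguide with $N$ forward and $M<N$ reverse modes. Barnes, Johnson and Kirczenow found that a long railroad transmits just $\nu=N-M$ channels. We resolve this transmission in time. For $L$ independent isotropic scatterers of any strength, and for any incident pulse, we prove a limit law with explicit constants for the transmitted flux in a single sample. When $\nu\ge2$ the pulse has width $\sqrt L$ and its profile stays random. Interference multiplies the variance of the mean profile by the universal factor $(\nu^2+1)/(\nu^2-1)$. When $\nu=1$ the broadening is faster than diffusive: the pulse becomes a Gaussian of width $\sqrt{L\ln L}$, and its shape is self-averaging.
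\end{abstract}
\maketitle

\section{Introduction}

Since the work of Anderson \cite{anderson} it has been understood that interference can stop a wave from crossing a disordered wire. Barnes, Johnson and Kirczenow \cite{bjk} asked what happens when the wire has $N$ modes running one way and $M<N$ the other. They called such a wire a quantum railroad (QRR). They showed that unitarity forces $\nu=N-M$ channels to be perfectly transmitted. A random phase argument and simulations indicated that the remaining channels close as the wire grows, an effect they named directed localization.

The stationary problem has since been studied in detail. Takane and Wakabayashi \cite{tw} derived the scaling equation for weak isotropic disorder, and Takane \cite{takane} used its exact solution to find the decay of the mean conductance. Ludwig, Schulz-Baldes and Stolz \cite{lss} computed Lyapunov spectra at weak disorder. Khalaf, Skvortsov and Ostrovsky \cite{kso} treated thick wires with a sigma model, and Bal \cite{bal} gave a scattering theory for randomly perturbed edge states.

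Much less is known about when the transmitted wave arrives. The closest work is that of Khalaf and Ostrovsky \cite{ko}, who solved the sigma model for correlations at a single point. They found that the return probability decays as the power $-\nu$ of time, so that a drifting packet leaves a tail behind it. This local quantity does not give the shape of the packet. Kang, Huang and Genack \cite{khg} saw in simulations that localized modes give long tails to the transmission time of an edge state. For $M=0$, where nothing is localized, the problem is that of a multimode fibre. There products of independent unitary sections lead to a Gaussian mean response \cite{hk,mas}.

Here we determine the limiting shape of the transmitted pulse for every $N>M\ge1$, with no assumption of weak disorder or of many modes. The total weight of the pulse expresses directed localization. Its shape shows that a railroad with one open channel behaves differently from all others. To our knowledge these limit laws are new.

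Section II describes an incoherent railroad for comparison. Section III states and proves the result. Section IV applies it to time-of-flight measurements, and section V is a summary. One matrix integral is left to the appendix.

\section{The Incoherent Railroad}

Suppose that a train takes unit time between switches, and at each visit to a switch chooses afresh among the $N+M$ outgoing tracks. It then performs a random walk with forward probability $N/(N+M)$. Its chance of never returning to its starting point is $\nu/N$. The time needed to pass $L$ switches is asymptotically Gaussian, with mean $L/v$ and variance $\sigma_{\rm cl}^2L$, where
\begin{equation}
v=\frac{\nu}{N+M},\qquad \sigma_{\rm cl}^2=\frac{4MN(N+M)}{\nu^3}.
\label{classical}
\end{equation}
Nothing special happens at $\nu=1$.

A wave can also be held up by resonating with a localized state. Such traps are fixed by the sample and the frequency. We shall find that the probability of a local intensity greater than $x$ is at most of order $x^{-\nu-1}$, and that the intensity has infinite variance precisely when $\nu=1$. This suggests an analogy with a classical walk in a random environment. For such walks Kesten, Kozlov and Spitzer \cite{kks} found a width $\sqrt{L\ln L}$ at one special value of a continuous disorder parameter, and sample-dependent centring occurs in the diffusive regime \cite{goldsheid}. In the QRR the integer $\nu$ selects the regime, whatever the strength of the disorder. The analogy is only a guide and is not used below.

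\section{The Quantum Railroad}

Link $n$ lies between scatterers $n$ and $n+1$. At integer time $j$ it carries forward amplitudes $a_n(j)\in\mathbb C^N$ and reverse amplitudes $b_n(j)\in\mathbb C^M$, with
\begin{equation}
\begin{pmatrix}a_n(j+1)\\ b_{n-1}(j+1)\end{pmatrix}
=S_n\begin{pmatrix}a_{n-1}(j)\\ b_n(j)\end{pmatrix},
\qquad
S=\begin{pmatrix}t&r\\ r'&t'\end{pmatrix}.
\end{equation}
The $S_n$ are independent copies of a random unitary matrix $S$. We assume that $r'\ne0$ with positive probability and that $S$ is \emph{isotropic}: $USU'$ has the law of $S$ for all $U,U'\in{\rm U}(N)\times{\rm U}(M)$. The law of the reflection eigenvalues is otherwise arbitrary. Haar measure on ${\rm U}(N+M)$ is one example.

Under the transform $a(\theta)=\sum_ja(j)e^{ij\theta}$, scatterer $n$ acts as $e^{i\theta}S_n$. The law of the railroad is therefore invariant under shifts of the frequency $\theta$. Let $\mathbf T_L,\mathbf R_L,\mathbf R'_L,\mathbf T'_L$ be the blocks of the scattering matrix of scatterers $1,\dots,L$. We use $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, and $\|\cdot\|_p=(\E|\cdot|^p)^{1/p}$. The reverse transmittance is $T'_L=|\mathbf T'_L|^2$, and the forward transmittance is $\nu+T'_L$. We write $\oint$ for $\int_0^{2\pi}d\theta/2\pi$. Positive constants $C,c$ do not depend on lengths or frequencies.

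The constants of the problem involve one disorder parameter. Write $r'=(Z,Y)$ with $Z$ of size $M\times M$, and put
\begin{equation}
\alpha=\frac1M\,\E\,|(1-Z)^{-1}t'|^2,\qquad
\sigma^2=\frac{4MN}{\nu^2}\,\frac{1+\alpha}{1-\alpha}.
\end{equation}
Send a fixed pulse $a_0(j)=\psi_j$, $j\ge0$, with $\sum|\psi_j|^2=1$, into the empty railroad, and let $b_L=0$. With $v$ as in Eq.~(\ref{classical}), the rescaled distribution of arrival times is
\begin{equation}
\mathcal A_L=\sum_j|a_L(j)|^2\,\delta_{(j-L/v)/w_L},\qquad
w_L=\begin{cases}\sqrt L,&\nu\ge2,\\ \sqrt{L\ln L},&\nu=1.\end{cases}
\end{equation}
Let $\mathcal N(x,y)$ be the normal law of mean $x$ and variance $y$. Finite measures are given the weak topology.

\begin{theorem}
(a) We have $\alpha<1$, $\E T'_L\le M\alpha^L$ and $(\E T'_L)^{1/L}\to\alpha$. The transmitted spectrum $|\mathbf T_L(\theta)\psi(\theta)|^2$ converges in $L^1(\Prob\times d\theta)$ to a function $\mu(\theta)$ with mean $(\nu/N)|\psi(\theta)|^2$. For Haar scatterers $\alpha=M/N$ and $\sigma=\sigma_{\rm cl}$.

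(b) If $\nu\ge2$, then
\begin{equation}
\mathcal A_L\to\oint\mu(\theta)\,\mathcal N\big(G(\theta),\sigma^2\big)\quad\text{in law}.
\label{mainb}
\end{equation}
Here $G$ is a continuous, stationary, centred Gaussian process, independent of $\mu$, with variance $2\sigma^2/(\nu^2-1)$. The limit remains random after normalization. The mean profile obeys
\begin{equation}
\E\mathcal A_L\to\frac\nu N\,\mathcal N\Big(0,\ \frac{\nu^2+1}{\nu^2-1}\,\sigma^2\Big).
\label{mean}
\end{equation}

(c) If $\nu=1$, then
\begin{equation}
\mathcal A_L\to\Big(\oint\mu\Big)\,\mathcal N\big(0,\sigma^2/2\big)\quad\text{in probability}.
\label{mainc}
\end{equation}
\end{theorem}

Part (a) extends the weak-disorder decay rate of Refs.~\cite{tw,takane} to any strength of disorder. Parts (b) and (c) are the main result.

The argument has four stages. We first find the exact statistics of the intensity inside the railroad. We then use directed localization to cut the railroad into independent pieces. Next we treat the delay common to all open channels. Finally we treat the relative delays of these channels and assemble the pulse.

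\subsection{The intensity inside the railroad}

For a square contraction $Z$ with $1-Z$ invertible, put
\begin{equation}
\Pi(Z)=(1-Z)^{-1}(1-ZZ^\dagger)(1-Z^\dagger)^{-1}
=(1-Z)^{-1}+(1-Z^\dagger)^{-1}-1 .
\label{poisson}
\end{equation}
The average of $\Pi(e^{i\gamma}Z)$ over $\gamma$ is at most $1$. Indeed it equals $1$ when $\|Z\|<1$, by the geometric series, and Fatou's lemma gives the general case. Whenever we invert a random $1-Z$, the law of $Z$ is phase invariant, so the inverse exists almost surely.

We also need a tail bound. Let $\rho$ be a fixed $M\times N$ contraction, let $R$ be a Haar distributed $N\times M$ isometry, and put $\Gamma=\|(1-\rho R)^{-1}\|$. Then, uniformly in $\rho$,
\begin{equation}
\Prob(\Gamma>x)\le Cx^{-\nu-1}.
\label{tail}
\end{equation}
To see this, let $\delta=1/x$ be small. If $\Gamma>x$, then $|y-R^\dagger\rho^\dagger y|\le3\delta$ for some $y$ in a $\delta$-net of the unit vectors modulo phase. This net has at most $C\delta^{2-2M}$ points. For a given $y$ the inequality forces $|\rho^\dagger y|\ge1-3\delta$, so $y'=R^\dagger\rho^\dagger y/|\rho^\dagger y|$ lies within $6\delta$ of $y$. Now $y'$ is distributed as $M$ coordinates of a uniform unit vector in $\mathbb C^N$, with density proportional to $(1-|y'|^2)^{\nu-1}$. Each $y$ thus contributes at most $C\delta^{2M+\nu-1}$, which proves Eq.~(\ref{tail}).

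It is convenient to close off the reverse tracks at the ends. An \emph{entrance} is a unitary matrix $(R_0,X_0)$ which sets $a_0=R_0b_0+X_0e$ for an input $e\in\mathbb C^\nu$. An \emph{exit} is a unitary matrix which sends $a_k$ to $b_k=\rho_ka_k$ and an output $Oa_k\in\mathbb C^\nu$. Both act instantaneously. A \emph{capped railroad} consists of $k$ scatterers between an entrance and an exit that are independent and Haar distributed in ${\rm U}(N)$. Its transmission matrix $W(\theta)$ lies in ${\rm U}(\nu)$.

Let $\F_n$ be generated by everything to the left of link $n$. The two sides of this link impose $a_n=R_nb_n+X_ne$ and $b_n=\rho_na_n$. By isotropy, $(R_n,X_n)$ is Haar distributed, and $\rho_n$ is distributed as $M$ rows of a Haar unitary independent of $\F_n$. Thus $b_n=\beta_ne$, where
\begin{equation}
\beta_n=(1-\rho_nR_n)^{-1}\rho_nX_n .
\label{beta}
\end{equation}
The reverse intensity is $F_n=\beta_n^\dagger\beta_n$. Let $f_n$ be its trace and $F_n^\circ$ its traceless part. Since $f_n=\tr\Pi(\rho_nR_n)\le2M\|(1-\rho_nR_n)^{-1}\|$, all moments of $F_n$ of order $p<\nu+1$ are finite.

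\begin{lemma}
At any fixed frequency, $\beta_n$ is independent of $\F_n$, and $\beta_k,\beta_{k-1},\dots,\beta_0$ is a stationary Markov chain. Moreover $\E F_n=M/\nu$ and
\begin{equation}
\E[F_{n-1}\mid\beta_n]=\alpha F_n+(1-\alpha)M/\nu,\qquad \alpha<1 .
\label{regress}
\end{equation}
For $\nu\ge2$,
\begin{equation}
\Var f_n=\frac{2MN}{\nu^2-1},\qquad \E|F_n^\circ|^2=\frac{MN}{\nu}.
\label{moments}
\end{equation}
For $\nu=1$, $f_n$ has density $MNx^{M-1}(1+x)^{-M-2}$.
\end{lemma}

\emph{Proof.} Given $\F_n$, the matrix $\rho_n(R_n,X_n)$ is distributed as $M$ rows of a Haar unitary. This gives the independence and fixes the law of $\beta_n$. That law and its moments are computed in the appendix.

The equations of scatterer $n$ give $\beta_{n-1}=A_n\beta_n+B_n$, where
\[
(A_n,B_n)=(1-e^{i\theta}r'_nR_{n-1})^{-1}e^{i\theta}\,(t'_n,\ r'_nX_{n-1}).
\]
Given $\F_{n-1}$, isotropy shows that this pair has the law of $(A,B)=(1-Z)^{-1}(t',Y)$. The pairs are therefore independent, identically distributed and independent of $\beta_k$. This is the Markov property.

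Their second moments are finite because $AA^\dagger+BB^\dagger=\Pi(Z)$. Their joint law is unchanged when either $A$ or $B$ is multiplied on the right by a unitary. Hence $\E A^\dagger B=0$ and $\E A^\dagger A=\alpha$. Stationarity then forces $\E B^\dagger B=(1-\alpha)M/\nu$. Since $B\neq0$ with positive probability, $\alpha<1$. \hfill$\square$

For Haar scatterers all columns of $(A,B)$ have the same law. Then $\alpha=(1-\alpha)M/\nu$, so $\alpha=M/N$ and $\sigma=\sigma_{\rm cl}$.

To bound $T'_L$, attach only an entrance and set $e=0$. Then $b_0=Qb_L$ with
\[
Q=A_1\cdots A_L=(1-\mathbf R'_LR_0)^{-1}\mathbf T'_L,\qquad \E|Q|^2=M\alpha^L .
\]
Averaging over the phase of $R_0$ gives $\E|Q|^2\ge\E T'_L$, by subharmonicity. Conversely, put $\Gamma=\|(1-\mathbf R'_LR_0)^{-1}\|$. Unitarity gives $QQ^\dagger\le\Pi(\mathbf R'_LR_0)$, so $|Q|^2\le\min(\Gamma^2T'_L,2M\Gamma)$. Average over $R_0$ using Eq.~(\ref{tail}), splitting at $\Gamma=2M/T'_L$, and then apply Jensen's inequality. The result is
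\[
M\alpha^L\le C\,\E T'_L\,\big[1+\ln(2M/\E T'_L)\big].
\]
Together these bounds give $(\E T'_L)^{1/L}\to\alpha$.

The intensities determine the Wigner--Smith delay matrix $\tau=-iW^\dagger dW/d\theta$ \cite{smith}. Take solutions at frequencies $\theta$ and $\theta+\omega$. At each scatterer the overlap of their outgoing amplitudes is $e^{i\omega}$ times the overlap of their incoming amplitudes. Sum over the scatterers and let $\omega\to0$. Since $|a_n|^2=|e|^2+|b_n|^2$, we obtain
\begin{equation}
\tau=\sum_{n=1}^k(1+F_{n-1}+F_n),\qquad \E\tau=k/v .
\label{delay}
\end{equation}
Write $\tau=\bar\tau+\tau^\circ$ with $\bar\tau=\tr\tau/\nu$. By Eq.~(\ref{regress}), correlations of the $F_n$ at distance $j$ carry the factor $\alpha^{j}$. Hence for $\nu\ge2$
\begin{equation}
\frac{\Var\bar\tau}{k}\to\frac{2\sigma^2}{\nu^2-1},\qquad
\frac{\E|\tau^\circ|^2}{k}\to\nu\sigma^2 .
\label{variances}
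\end{equation}
Furthermore $|\tau^\circ|^2/k$ is uniformly integrable. Indeed, up to end terms, $\tau^\circ$ is a multiple of the sum of the stationary, square integrable reverse martingale differences $F^\circ_{n-1}-\alpha F^\circ_n$. Split each into a bounded martingale difference and one of small $L^2$ norm. Burkholder's inequality bounds the fourth moment of the first sum by $Ck^2$, and the second sum has mean square a small multiple of $k$.

\subsection{Cutting the railroad}

A \emph{cut} is an exit whose output feeds an entrance, the two being independent and Haar distributed. It passes $\nu$ channels and reflects all others, at every frequency.

\begin{lemma}
Fix $\theta$, and choose disjoint stretches of $g_1,g_2,\dots$ consecutive scatterers in a railroad with open or capped ends. Each stretch can be coupled to a cut, independently of the rest of the railroad, with the following property. Replacing the stretches by their cuts changes the scattering matrix at frequency $\theta+\omega$ by at most $C\sum_i(g_i|\omega|+\alpha^{g_i/2})$ in mean norm.
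\end{lemma}

\emph{Proof.} Suppose first that a single node $S$ is replaced by $\tilde S$. Assume that the pair is independent of the rest, and that its law is invariant under a common phase. The rest of the network is a unitary matrix with blocks $D_{ij}$, where $D_{22}$ leads from the node back to itself. The total scattering matrix is $D_{11}+D_{12}S(1-D_{22}S)^{-1}D_{21}$, and the difference of its two values is
\[
D_{12}(1-\tilde SD_{22})^{-1}\,(S-\tilde S)\,(1-D_{22}S)^{-1}D_{21}.
\]
The outer factors have squared Hilbert--Schmidt norms $\tr\Pi(\tilde SD_{22})$ and $\tr\Pi(D_{22}S)$. Averaging over the common phase and using Cauchy--Schwarz bounds the mean change by $(N+M)\E\|S-\tilde S\|$.

Apply this to each scatterer in a stretch, to change its frequency from $\theta+\omega$ to $\theta$. The cost is $Cg_i|\omega|$. The stretch is now one isotropic node. Its polar decomposition is $US_TU'$, where $S_T$ passes $\nu$ forward modes and couples the other modes in pairs with transmission probabilities $T_1,\dots,T_M$. On an enlarged probability space, $U$ and $U'$ may be taken Haar distributed in ${\rm U}(N)\times{\rm U}(M)$, independent of each other and of $S_T$. Setting every $T_l$ to zero produces a cut. It changes the node by at most $(2\sum T_l)^{1/2}$, whose mean is at most $(2M\alpha^{g_i})^{1/2}$. \hfill$\square$

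Cutting the first $g$ scatterers shows that, for all $L\ge g$, $|\mathbf T_L\psi|^2$ is within $C\alpha^{g/2}|\psi|^2$ in mean of the same variable $|O\psi|^2$. This gives $\mu$ and its mean, and completes part (a). It also shows that $\mu(\theta)>0$ almost surely where $\psi(\theta)\ne0$.

The lemma also makes the intensity a local quantity. Compare two sets of data at a link, the second marked by a tilde. Put $\eta=\|R-\tilde R\|+\|\rho-\tilde\rho\|$ and $\eta_X=\min_\gamma\|X-e^{i\gamma}\tilde X\|$. The resolvent identity and $\Gamma,\tilde\Gamma\ge1/2$ give
\begin{equation}
|f-\tilde f|\le2M\Gamma\tilde\Gamma\eta,\qquad
|F-\tilde F|\le C(\Gamma\tilde\Gamma)^2(\eta+\eta_X).
\label{resolvent}
\end{equation}
By H\"older's inequality and Eq.~(\ref{tail}), $\E|F-\tilde F|^{1/5}\le C(\E\eta+\E\eta_X)^{1/5}$, and similarly for $f$. Interpolation with a moment of order between $p$ and $\nu+1$ yields
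\begin{equation}
\|f-\tilde f\|_p\le C(\E\eta)^c,\qquad
\|F-\tilde F\|_p\le C(\E\eta+\E\eta_X)^c\qquad(1\le p<\nu+1).
\label{holder}
\end{equation}

The reflection from a cut does not depend on what lies behind it. So if two railroads share the $j$ scatterers on each side of the link, cutting these gives $\E\eta\le Ce^{-cj}$. Resampling only what lies beyond link $n+j$ leaves $X_n$ unchanged. Hence
\begin{equation}
\|f_n-\tilde f_n\|_p\le Ce^{-cj},\qquad
\|F_n-\E[F_n|\F_{n+j}]\|_p\le Ce^{-cj}.
\label{local}
\end{equation}
For one railroad at two frequencies a distance $|\omega|\le1/2$ apart, cut $C\ln(1/|\omega|)$ scatterers on each side of the link. If a side has fewer, just change their frequency. This gives
\begin{equation}
\E\eta\le C|\omega|\ln(1/|\omega|).
\label{freq}
\end{equation}

We shall sum such estimates as follows. Suppose $\E[\Delta_n|\F_n]=0$, $\|\Delta_n\|_2\le\delta\le B$ and $\|\Delta_n-\E[\Delta_n|\F_{n+j}]\|_2\le Be^{-cj}$. Then $|\E\tr\Delta_n^\dagger\Delta_{n+j}|\le\delta\min(\delta,Be^{-cj})$, so for a sum of $k$ terms
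\begin{equation}
\Big\|\sum\Delta_n\Big\|_2^2\le Ck\delta^2\,[1+\ln(B/\delta)].
\label{sum}
\end{equation}

\subsection{The common delay}

Extend $(S_n)$ to all integers $n$ and move both caps to infinity. By Eq.~(\ref{local}), $f_n(\theta)$ converges to a function $\phi_n(\theta)$ of the scatterers, stationary in $n$ and $\theta$. It inherits the laws and estimates above. Define
\begin{equation}
G_L(\theta)=\frac{2}{\nu w_L}\sum_{n=1}^L\big(\phi_n(\theta)-M\big).
\end{equation}

\begin{lemma}
(i) For each fixed $\Lambda$, $\E|G_L(\theta+\omega)-G_L(\theta)|\to0$ uniformly for $|\omega|\le\Lambda/w_L$.

(ii) If $\nu\ge2$, then $\|G_L(\theta+\omega)-G_L(\theta)\|_2\le C|\omega|^c$. The finite-dimensional laws of $G_L$ converge to those of a continuous, stationary, centred Gaussian process $G$ of variance $2\sigma^2/(\nu^2-1)$. Also, $G_L$ is asymptotically independent of any fixed finite set of scatterers.

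(iii) If $\nu=1$, then $\oint\zeta\,(e^{isG_L}-e^{-\sigma^2s^2/4})\to0$ in mean square, for every real $s$ and bounded function $\zeta(\theta)$.
\end{lemma}

\emph{Proof for $\nu\ge2$.} Equations (\ref{holder})--(\ref{sum}) give the bound in (ii), and hence (i). We use the central limit theorem for functions of independent variables \cite{billingsley}. It states that a centred stationary sequence has summable covariances and asymptotically normal sums if the $L^2$ errors of its approximations by $j$ neighbouring variables are summable in $j$. By Eq.~(\ref{local}) this applies to any finite linear combination of the $\phi_n(\theta_i)$. Equation (\ref{variances}) gives the variance, and the H\"older bound gives a continuous version of $G$. Resampling finitely many scatterers changes $G_L$ by $O(L^{-1/2})$ in mean, which gives the independence.

\emph{Proof for $\nu=1$.} Fix $0<\epsilon<1/4$ and put
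\[
\ell=L^{1/2-\epsilon},\qquad h(x)=\min(x,\ell),\qquad q(x)=\min(x,\sqrt L)-h(x).
\]
Let $G_L^\epsilon=(2/w_L)\sum_{n=1}^L[h(\phi_n)-\E h(\phi_n)]$. The density in Lemma 1 gives, for $x\ge1$,
\begin{equation}
\E[\phi\min(\phi,x)]=MN\ln x+O(1),\qquad \E[\phi;\phi>x]\le C/x .
\label{trunc}
\end{equation}
Since $\phi_j(\theta')$ is independent of $\F_j$, we have for $j\ge0$
\begin{equation}
|\Cov(h(\phi_0(\theta)),h(\phi_j(\theta')))|
\le\E\Big[\big|h(\phi_0(\theta))-\E[h(\phi_0(\theta))|\F_j]\big|\;h(\phi_j(\theta'))\Big].
\label{cov}
\end{equation}
The first factor on the right has mean at most $Ce^{-cj}$. The same holds with $q$ in place of $h$. Both functions are bounded by $\sqrt L$, so covariances at distances beyond $\ln^2L$ are negligible.

\emph{The variance.} By Eqs.~(\ref{regress}) and (\ref{trunc}),
\[
\Cov(h(\phi_0),h(\phi_j))=\alpha^j[MN\ln\ell+O(1)]-\E[(\phi_0-\ell)_+h(\phi_j)]+O(1/\ell).
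\]
The expectation on the right is at most $C$, since $h\le\ell$. Splitting at $\phi_j=\sqrt\ell$ also bounds it by
\[
\sqrt\ell\,\E(\phi_0-\ell)_++\E[(\alpha^j\phi_j+M)h(\phi_j);\phi_j>\sqrt\ell]
\le C\ell^{-1/2}+C\alpha^j\ln\ell .
\]
Its sum over $j\le\ln^2L$ is therefore $O(\ln\ln L)$. It follows that $\Var G_L^\epsilon\to(\frac12-\epsilon)\sigma^2$.

\emph{The discarded part.} In the same way,
\[
\Cov(q(\phi_0),q(\phi_j))\le\E[\phi_0\,q(\phi_j)]\le C\alpha^j(1+\epsilon\ln L)+C/\ell .
\]
Also $\sum_n\E(\phi_n-\sqrt L)_+\le C\sqrt L=o(w_L)$. Hence, with $C$ independent of $\epsilon$,
\begin{equation}
\limsup_{L\to\infty}\E|G_L-G_L^\epsilon|\le C\sqrt\epsilon .
\label{remainder}
\end{equation}

\emph{Nearby frequencies.} Let $f,\tilde f$ refer to one link of a capped railroad at frequencies at most $L^{-1/2}$ apart. Multiply both $\rho$ and $\tilde\rho$ on the right by one independent Haar unitary. This preserves $\eta$ and, by isotropy, the joint law of all the data. It follows that $\eta$ is independent of $f$, and likewise of $\tilde f$.

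Put $\eta_0=L^{(\epsilon-1)/2}$. By Eq.~(\ref{freq}), $\Prob(\eta>\eta_0)\le CL^{-\epsilon/2}\ln L$. By the independence, this event contributes at most $CL^{-\epsilon/2}\ln^2L$ to $\E|h(f)-h(\tilde f)|^2$. On its complement, $|h(f)-h(\tilde f)|\le\min(\ell,2M\eta_0\Gamma\tilde\Gamma)$. Since $\Prob(\Gamma\tilde\Gamma>x)\le C/x$, the complement contributes at most $C\ell\eta_0=CL^{-\epsilon/2}$.

These bounds pass to $\phi_n$. Equation (\ref{sum}) with $B=C\sqrt L$ now gives $\|G_L^\epsilon(\theta+\omega)-G_L^\epsilon(\theta)\|_2\to0$. With Eq.~(\ref{remainder}) this proves (i).

\emph{Distant frequencies.} Almost every sample obeys
\begin{equation}
\oint\phi_n\le M .
\label{sumrule}
\end{equation}
Indeed, one time step of a capped railroad sends the internal state $x$ to $Jx+J'e$, with $JJ^\dagger+J'J'^\dagger=1$. The series $\sum_jJ^jJ'J'^\dagger J^{\dagger j}$ telescopes and is at most $1$. By Parseval's identity, $\oint f_n$ is the sum of $M$ of its diagonal entries.

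Now integrate Eq.~(\ref{cov}) over $\theta'$ and use Eq.~(\ref{sumrule}). The result is at most $Ce^{-cj}$. Summing over pairs of links gives
\begin{equation}
\oint\!\!\oint|\Cov(G_L^\epsilon(\theta),G_L^\epsilon(\theta'))|\le C/\ln L .
\label{decor}
\end{equation}

\emph{Normality.} Consider $G_L^\epsilon(\theta)$ or $G_L^\epsilon(\theta)-G_L^\epsilon(\theta')$. Replace each summand by its conditional mean $\xi_n$ given the scatterers within distance $\ln^2L$. The total error vanishes in $L^2$. The $\xi_n$ are centred, with $|\xi_n|\le CL^{-\epsilon}$ and $\sum\E\xi_n^2\le C$. Their dependency neighbourhoods have size $d=O(\ln^2L)$.

For such a sum with variance bounded below, Stein's method \cite{ross} bounds the Wasserstein distance from the normal law of the same variance by
\[
Cd^2\sum\E|\xi_n|^3+Cd^{3/2}\Big(\sum\E\xi_n^4\Big)^{1/2},
\]
which tends to zero. By Eq.~(\ref{decor}), the variance of the difference tends to $(1-2\epsilon)\sigma^2$ in measure on pairs of frequencies. Let $\epsilon\to0$ using Eq.~(\ref{remainder}). We obtain $\E e^{isG_L(\theta)}\to e^{-\sigma^2s^2/4}$, and $\E e^{is[G_L(\theta)-G_L(\theta')]}\to e^{-\sigma^2s^2/2}$ in measure. Expanding the square proves (iii). \hfill$\square$

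\subsection{The transmitted pulse}

We next deal with $\tau^\circ$, which vanishes when $\nu=1$. Fix $\theta$ and remove the common delay from a capped railroad by setting
\[
\hat W(u)=W(\theta+u/w_L)\exp\Big(-i\int_\theta^{\theta+u/w_L}\bar\tau\Big).
\]
Take $m$ independent capped railroads of length $k$, with $m,k\to\infty$ and $mk/L\to1$. Put $V=\hat W_m\cdots\hat W_1$. For fixed real $s$ and $e\in\mathbb C^\nu$, let $y(u)=\langle V(u)e,V(u+s)e\rangle$.

\begin{lemma}
Let $\kappa(s)=e^{-\sigma^2s^2/2}$ if $\nu\ge2$, and $\kappa(s)=1$ if $\nu=1$. Then
\[
\lim_{\Lambda\to\infty}\lim_{L\to\infty}
\E\Big|\frac1\Lambda\int_0^\Lambda y(u)\,du-\kappa(s)|e|^2\Big|^2=0 .
\]
\end{lemma}

\emph{Proof.} If $\nu=1$, then $V$ does not depend on $u$ and there is nothing to prove. Let $\nu\ge2$. We first show that
\begin{equation}
\|\tau^\circ(\theta+\omega)-\tau^\circ(\theta)\|_2=o(\sqrt k)
\quad\text{uniformly for }\omega=O(L^{-1/2}).
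\label{frozen}
\end{equation}
Cut the $g=\lceil\sqrt k\rceil$ scatterers just before link $n$. Up to a mean error $C(g|\omega|+\alpha^{g/2})$, the matrix $X_n$ becomes a fixed isometry times the transmission matrix of a capped railroad. By Eq.~(\ref{variances}), the latter changes between the two frequencies by a scalar phase and a mean error $C|\omega|\sqrt k$. For $n\le g$ just change the frequency of each scatterer. Thus $\E\eta_X\to0$ uniformly in $n$. Equations (\ref{holder})--(\ref{sum}) now give Eq.~(\ref{frozen}).

Consider a tensor product whose $i$th factor is $\hat W(u_i)$ or its complex conjugate. For Hermitian $\lambda$, let $\lambda^{(i)}$ act on that factor as $\lambda$ or $-\bar\lambda$ respectively. Let $K(x)$ be the corresponding product of the matrices $W(\theta)^\dagger\hat W(xu_i)$. Then $dK/dx=iKH$, where
\[
H(x)=L^{-1/2}\sum_iu_i\,\tau^\circ(\theta+xu_i/\sqrt L)^{(i)},\qquad \E H(x)=0 .
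\]
Integrating twice gives
\[
\E K(1)=1-\int_0^1dx\int_0^xdx'\,\E[K(x')H(x')H(x)] .
\]
By Eq.~(\ref{frozen}) we may replace each $H$ by $H(0)$, with error $o(k/L)$. We may then replace $K$ by $1$, because $K$ is unitary, tends to $1$ in probability, and $|\tau^\circ|^2/k$ is uniformly integrable.

The law of $\tau^\circ$ is invariant under unitary conjugation. Its covariance is therefore scalar in an orthonormal basis $\lambda_a$ of traceless Hermitian matrices. By Eq.~(\ref{variances}),
\begin{equation}
\E K(1)=1-\frac{k}{2L}\mathcal L+o(k/L),\qquad
\mathcal L=\frac{\nu\sigma^2}{\nu^2-1}\sum_a\Big(\sum_iu_i\lambda_a^{(i)}\Big)^2 .
\end{equation}
Let $P$ project onto the ${\rm U}(\nu)$-invariant tensors. It commutes with $\mathcal L$. Averaging over a rotation of the output shows that the mean tensor product for one piece is $P\,\E K(1)$. The mean tensor product for $V$ is its $m$th power, which tends to $e^{-\mathcal L/2}P$.

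Let $\Omega$ be the invariant tensor $\delta_{jl}$ of one plain and one conjugate factor. It is annihilated by $\lambda_a^{(1)}+\lambda_a^{(2)}$. The mean of $y(u)$ is the contraction with $\Omega$ for $(u_1,u_2)=(u+s,u)$. Since $\sum_a\lambda_a^2=(\nu^2-1)/\nu$, we have $\mathcal L\Omega=\sigma^2s^2\Omega$. So $\E y(u)\to\kappa(s)|e|^2$.

For $\E y(u)\overline{y(u')}$ take the arguments $(u+s,u,u'+s,u')$, conjugate the middle two factors, and contract with $\Omega\otimes\Omega$. The invariant tensors form a plane. On this plane $\sum_iu_i\lambda_a^{(i)}$ acts as
\[
(u-u')(\lambda_a^{(1)}+\lambda_a^{(2)})+s(\lambda_a^{(1)}+\lambda_a^{(3)}).
\]
The two brackets commute. The invariant tensors annihilated by the first bracket for all $a$ are exactly the multiples of $\Omega\otimes\Omega$. Choose an orthonormal basis of the plane with first vector along $\Omega\otimes\Omega$. Then $\mathcal L_{11}=2\sigma^2s^2$, the entry $\mathcal L_{12}$ does not depend on $u-u'$, and $\mathcal L_{22}\to\infty$ as $|u-u'|\to\infty$. Hence $\lim_L\E y(u)\overline{y(u')}$ tends to $\kappa(s)^2|e|^4$ as $|u-u'|\to\infty$. The lemma follows by bounded convergence. \hfill$\square$

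We can now finish the proof of the theorem. By Parseval's identity, the Fourier transform of $\mathcal A_L$ is
\[
\chi_L(s)=e^{-isL/(vw_L)}\oint\big\langle(\mathbf T_L\psi)(\theta),\,(\mathbf T_L\psi)(\theta+s/w_L)\big\rangle .
\]
Shift $\theta$ by $u/w_L$ and average over $0\le u\le\Lambda$. Translations are continuous in $L^2$, so both values of $\psi$ may be replaced by $\psi(\theta)$.

Divide the railroad into $m=\lfloor L^{1/4}\rfloor$ pieces of equal length $k$, separated and flanked by $m+1$ stretches. Give each stretch at least $\ln^2L$ scatterers, with $O(L^{1/4}\ln^2L)$ in all. For each fixed $\theta$, cut the stretches. By Lemma 2, at frequencies within $O(1/w_L)$ of $\theta$,
\[
\mathbf T_L=X\,W_m\cdots W_1\,O+o(1)\quad\text{in mean}.
\]
Here $O$ belongs to the exit of the first cut, and the isometry $X$ to the entrance of the last. The vector $e=O\psi(\theta)$ is independent of the $W_i$, and $|e|^2\to\mu(\theta)$ in mean.

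The inner product in $\chi_L$ has thus become $y(u)\exp(i\int\sum_i\bar\tau_i)$. The integral runs from $\theta+u/w_L$ to $\theta+(u+s)/w_L$. By Eqs.~(\ref{delay}) and (\ref{local}), at each frequency $\theta'$
\[
\E\Big|\sum_i\bar\tau_i(\theta')-L/v-w_LG_L(\theta')\Big|\le CL^{1/4}\ln^2L=o(w_L).
\]
By Lemma 3(i) the integral is therefore $sL/(vw_L)+sG_L(\theta)+o(1)$ in mean. All mean errors in the integrand of $\chi_L$ are $o(1)|\psi(\theta)|^2$, uniformly in $\theta$. Let $L\to\infty$ and then $\Lambda\to\infty$. Lemma 4 gives
\begin{equation}
\E\Big|\chi_L(s)-\kappa(s)\oint\mu(\theta)e^{isG_L(\theta)}\Big|\to0 .
\label{master}
\end{equation}

For $\nu=1$, approximate $\mu$ in $L^1(\Prob\times d\theta)$ by finite sums of bounded random variables times bounded functions of $\theta$. Lemma 3(iii) gives $\chi_L(s)\to e^{-\sigma^2s^2/4}\oint\mu$ in mean.

For $\nu\ge2$, approximate $\mu$ by $|\mathbf T_g\psi|^2$ with $g$ fixed, and approximate $G_L$ by step functions using the bound in Lemma 3(ii). That lemma then gives $\chi_L(s)\to\kappa(s)\oint\mu e^{isG}$ in law, jointly for finitely many $s$, with $G$ independent of $\mu$. Taking means gives Eq.~(\ref{mean}).

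In both cases $\E\mathcal A_L$ converges by L\'evy's theorem, so the random measures $\mathcal A_L$ are tight. The limits of their Fourier transforms then give Eqs.~(\ref{mainb}) and (\ref{mainc}). Finally, the normalized limit in Eq.~(\ref{mainb}) has second moment $\sigma^2+\oint\mu G^2/\oint\mu$. Given $\mu$, the last term is a nonzero positive quadratic form in Gaussian variables, so it is not constant. This completes the proof.

\section{Time-of-Flight Measurements}

In the regime of directed localization the Hall resistance is $h/\nu e^2$ \cite{bjk}, and carries no information about the $2M$ localized channels. A pulse measurement does. The mean arrival time is $(N+M)/\nu$ times the ballistic time, so the two measurements together give $N$ and $M$.

The width is then fixed by stationary data. If $L_0$ is the decay length of the mean reverse transmittance, so that $\alpha=e^{-1/L_0}$, then
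\begin{equation}
\sigma^2=\frac{4MN}{\nu^2}\coth\frac1{2L_0}.
\end{equation}

For $\nu\ge2$, each narrow band of frequencies arrives as a Gaussian of variance $\sigma^2L$. For Haar scatterers this is exactly the incoherent value. Interference displaces the band by $\sqrt L\,G(\theta)$. Averaging over samples increases the variance by the factors $5/3$, $5/4$ and $17/15$ for $\nu=2,3,4$, at any strength of disorder.

For $\nu=1$ the displacements dominate. The bound (\ref{sumrule}) decorrelates them at different frequencies, so a single pulse samples their whole distribution. For example, take Haar scatterers with $N=2$ and $M=1$. The pulse is asymptotically Gaussian with centre $3L$ and variance $12L\ln L$, whereas the incoherent variance is $24L$. All these variances are those of the limit laws; we make no claim about second moments at finite $L$.

\section{Summary}

We have proved a time-resolved form of directed localization. The transmitted pulse travels at velocity $(N-M)/(N+M)$. With two or more open channels it broadens diffusively, keeps a sample-dependent profile, and has a mean profile enhanced in variance by $(\nu^2+1)/(\nu^2-1)$. With one open channel it broadens as $\sqrt{L\ln L}$ and its shape is a self-averaging Gaussian. The proof assumes isotropic scatterers and equal transit times on all tracks. Whether these laws persist without those assumptions remains open.

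\appendix
\section{The law of the intensity}

Let $(Z,Y)$ now be the first $M$ rows of a Haar matrix $U\in{\rm U}(N)$, and let $\beta=(1-Z)^{-1}Y$. Define a Hermitian matrix $H$ by $(1-U)(1+iH)=2$. Its density is proportional to $|\det(1+iH)|^{-2N}$ \cite{hua}. The upper right block of the defining relation gives $\beta=iH_{12}(1+iH_{22})^{-1}$. Taking a Schur complement,
\[
\det(1+iH)=\det(1+iH_{22})\det(1+\beta\beta^\dagger+iH'),
\]
where $H'$ is a Hermitian translate of $H_{11}$. The Jacobian from $H_{12}$ to $\beta$ depends only on $H_{22}$. Rescale $H'$ on both sides by $(1+\beta\beta^\dagger)^{1/2}$ and integrate it out. This shows that $\beta$ has density proportional to
\begin{equation}
\det(1+\beta\beta^\dagger)^{M-2N}.
\end{equation}
For $\nu=1$, polar coordinates give the density stated in Lemma 1.

Let $\Sigma$ be an $M\times M$ complex Wishart matrix with density proportional to $(\det\Sigma)^\nu e^{-\tr\Sigma}$. Let $\Xi$ be an independent $M\times\nu$ matrix of standard complex Gaussians. Integrating over $\Sigma$ shows that $\Sigma^{-1/2}\Xi$ has the same density as $\beta$. So $F$ has the law of $\Xi^\dagger\Sigma^{-1}\Xi$.

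The inverse Wishart moments \cite{mk} are $\E\Sigma^{-1}=1/\nu$ and, for $\nu\ge2$,
\[
m_1=\E\tr\Sigma^{-2}=\frac{MN}{\nu(\nu^2-1)},\qquad
m_2=\E(\tr\Sigma^{-1})^2=\frac{M(M\nu+1)}{\nu(\nu^2-1)} .
\]
Wick's rule gives $\E F=M/\nu$, $\E\tr F^2=\nu^2m_1+\nu m_2$ and $\E f^2=\nu^2m_2+\nu m_1$. Hence $\E|F^\circ|^2=(\nu^2-1)m_1=MN/\nu$ and $\Var f=2MN/(\nu^2-1)$, which is Eq.~(\ref{moments}). Inverse Wishart matrices, and the factor $2/(\nu^2-1)$, are familiar from the delay times of a single chaotic cavity with $\nu$ open channels \cite{fs,bfb}.

\end{document}
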